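# Emitting the Lieb-Liniger Ground State from a Passive Cavity Cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light leaving a cavity-QED device can serve as a trial state for a one-dimensional quantum field, but the devices proposed so far carry no guarantee of accuracy. We construct a cascade of nonlinear cavities whose free decay yields the ground state of the Lieb-Liniger gas, at any repulsive coupling, with an energy-density error of order $M^{-1/6}\ln M$ for $M$ cavities. All parameters are explicit, and no drive, feedback or optimization is needed. Loading a similar cascade at random yields the gas at any temperature.

---

A quantum simulator is most useful when its error can be reduced systematically at a moderate cost in hardware. For quantum fields this is a demanding requirement. The number of degrees of freedom is infinite, and the ground states of interest are often gapless and strongly correlated. Propagating light is a natural medium for the task, because it is already a continuous bosonic field.

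Barrett *et al.* [1] proposed to use the output of a cavity as a variational state, building on the theory of continuous matrix product states (cMPS) [2]. With three parameters they reproduced qualitative features of the Lieb-Liniger gas [3], and they expected larger emitters to do better. A circuit-QED experiment confirmed the qualitative picture but did not reach quantitative agreement [4]. Adiabatic preparation has been proposed for photons in nonlinear waveguides [5], and for integrable spin chains on a digital computer [6]. Bethe states of $N$ particles are exact cMPS [7], but with bond dimension $2^N$, so generic sequential generation [8] would require control of an exponentially large space. We know of no optical scheme with a proven error bound at finite coupling and polynomial hardware.

In this paper we give such a scheme. Its closest antecedent is the exact theory of superradiance of Rupasov and Yudson, in which two-level atoms emit Bethe states of effectively *attractive* photons [9]. We obtain repulsion by replacing the atoms with su(1,1) ladders, as in the lattice regularization of the Bose gas [10]. We then show how to tune and load the ladders so that their output fills the interacting Fermi sea.

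The target Hamiltonian is

$$\hat{\mathcal H}=\int\left(\partial_x\hat\psi^\dagger\partial_x\hat\psi+v\,\hat\psi^{\dagger2}\hat\psi^2-\mu\,\hat\psi^\dagger\hat\psi\right)dx,\qquad v,\mu>0. \tag{1}$$

As in [1], $\hat\psi(x)$ is the output field at time $x$, in suitable units, so $\langle\hat{\mathcal H}\rangle$ is measured through Glauber correlation functions. Let $K(k)=2v/(k^2+v^2)$. The ground-state rapidity density $\rho$ solves

$$2\pi\rho(\lambda)=1+\int_{-q}^{q}K(\lambda-\lambda')\rho(\lambda')\,d\lambda',\qquad|\lambda|\le q. \tag{2}$$

The particle density is $\bar n=\int\rho$. The ground-state energy density is $f_0=\int(\lambda^2-\mu)\rho$, with $q$ chosen to minimize this expression [3].

The apparatus consists of nodes coupled to a one-way waveguide. A node of linewidth $\kappa$ and label $\lambda$ has levels $|n\rangle$, Hamiltonian $-\lambda\hat n$ and emission operator

$$\hat L|n\rangle=\sqrt{n\,[\kappa+v(n-1)]}\;|n-1\rangle. \tag{3}$$

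This is a cavity with an intensity-dependent coupling [11]. One possible realization is a multilevel atom with individually tuned Raman transitions in a bad cavity. We number the nodes starting from the output end. The theory of cascaded systems [12] gives the cMPS matrices

$$\hat R=\sum_m\hat L_m,\qquad \hat Q=\sum_m\left(i\lambda_m\hat n_m-\tfrac12\hat L_m^\dagger\hat L_m\right)-\sum_{m<m'}\hat L_m^\dagger\hat L_{m'}. \tag{4}$$

A state $|\varphi\rangle$ with $N$ excitations decays into the wave function

$$\Psi(x_1,\dots,x_N)=\langle0|\hat Re^{\hat Q(x_N-x_{N-1})}\cdots\hat Re^{\hat Q(x_2-x_1)}\hat Re^{\hat Qx_1}|\varphi\rangle \tag{5}$$

on $0<x_1<\dots<x_N$. The map $\varphi\mapsto\Psi$ is an isometry, because $\hat Q+\hat Q^\dagger=-\hat R^\dagger\hat R$.

The key property of these nodes is the identity $[[\hat R,\hat Q],\hat R]=v\hat R^2$. It says that every emitted wave function obeys the contact condition of Eq. (1). What remains is to give the photons the correct rapidities and to pack them densely enough.

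To this end choose a large length $\ell$, and set $\kappa=\ell^{-2/3}$ and

$$\Gamma(\lambda)=\int_{-q}^{\lambda}K(\lambda-\lambda')\rho(\lambda')\,d\lambda',\qquad\theta=1+2\max\Gamma,\qquad2\pi\rho_d=\theta-2\Gamma. \tag{6}$$

The cascade has two parts.

1. Nearest the output are empty *delay nodes* of linewidth $\kappa$. Their labels $\lambda'_m\in[-q,q]$ solve $\ell\int_{-q}^{\lambda'_m}\rho_d=m$ for $m=1,2,\dots$.
2. Upstream of these are the *sources* $j=1,\dots,N=\lfloor\ell\bar n\rfloor$, in this order. Source $j$ is a narrow node (linewidth $\kappa$) and a broad node (linewidth $2v$), both with the label $\lambda_j$ defined by $\ell\int_{-q}^{\lambda_j}\rho=j$. It holds one photon in the dark state $\propto\sqrt{2v}\,|1,0\rangle-\sqrt\kappa\,|0,1\rangle$, with the narrow node written first.

There are $O(\ell)$ nodes, and at most $N+1$ levels of each are used. The output passes a shutter that is fully open during $[\theta\ell-D,(\theta+1)\ell+D]$ and closes smoothly within unit time on either side. The margin $D=O(\ell^{5/6}\ln\ell)$ is specified in the supplementary material. Let $f$ be the expectation of $\hat{\mathcal H}$ in the transmitted pulse, divided by its duration $\ell'=\ell+2D+2$. A train of such pulses with a uniformly random offset is a translation-invariant state of energy density $f$.

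Our main result is that *for every $v,\mu>0$ there is a constant $C$ such that, for all sufficiently large $\ell$,*

$$0\le f-f_0\le C\,\ell^{-1/6}\ln\ell. \tag{7}$$

Accuracy $\varepsilon$ therefore costs $O(\varepsilon^{-6}\ln^6\varepsilon^{-1})$ nodes and an emission time of the same order. At this size the density is correct to $O(\varepsilon)$. The kinetic energy and the contact correlation $\langle\hat\psi^{\dagger2}\hat\psi^2\rangle$, averaged over the pulse, are correct to $O(\sqrt\varepsilon)$.

Why should free decay produce a ground state? The rapidities of the pulse stay close to the $\lambda_j$, so it has the correct total energy, and only its length is in question. We use the picture of scattering shifts familiar from generalized hydrodynamics [13]. The narrow source nodes spread photons of rapidity $\lambda$ over a time $2\pi\ell\rho(\lambda)$. A late photon, however, finds that the others have already left, and so avoids a total scattering delay of $\ell\int K(\lambda-\lambda')\rho(\lambda')d\lambda'$. By Eq. (2) the net duration is $\ell$ for every $\lambda$. The delay nodes make these intervals coincide. The supplementary material turns this picture into a proof.

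The construction extends to any temperature $T>0$. We place the sources according to the thermal density of states and load each one independently, with the Yang-Yang occupation probability [14]. Different loading patterns yield orthogonal pulses, so the classical randomness supplies the thermal entropy. The free-energy density of the transmitted pulse then exceeds its equilibrium value by at most $\ell^{-1/6}$ times a power of $\ln\ell$.

Losses set a limit on $\ell$. If stored excitations are lost at rate $\gamma$, the fidelity with the ideal pulse is at least $1-O(\gamma\ell^2)$. A ratio $\kappa/\gamma\gg\ell^{4/3}$, which is polynomial in the inverse accuracy, is thus enough for high fidelity.

The result has a definite scope. The device is pulsed and must be reloaded, although a fixed number of staggered copies gives a continuous beam. The optimization procedure of [1] can use our cascade for any Hamiltonian, but the guarantee covers only Eq. (1). We take the Markovian model (4) as given, and we do not claim that the exponent $1/6$ is optimal.

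The program of [1] can thus be carried to arbitrary accuracy for its own benchmark model, with polynomial hardware. Chiral cascades of a few emitters now exist in the laboratory [15], so the few-photon version of the construction is a natural first test. Multicomponent fields, for which higher-rank ladders suggest themselves, remain open.

## Supplementary Material

### The Bethe Transform

This section recalls the representation of the Bose gas used by Gutkin and by Heckman and Opdam [16], with short proofs. Let $\Omega=\{x_1<\dots<x_N\}$, and extend functions on $\Omega$ by zero. Write $\hat g(k)=\int e^{-ikx}g(x)dx$ and

$$S(k)=\frac{ik-v}{ik+v}=1-2v\int_0^\infty e^{-vt}e^{-ikt}dt.$$

For a permutation $\sigma$, let $T_\sigma$ map $g_1\otimes\dots\otimes g_N$ to the function with Fourier transform

$$\prod_{i<l,\ \sigma(i)>\sigma(l)}S(k_i-k_l)\ \prod_i\hat g_{\sigma(i)}(k_i).$$

These operators are ordinary permutations conjugated by the phase $\prod_{i<l}e^{i\arctan[v/(k_i-k_l)]}$, so they form a group of unitaries. We write $T_j$ for the exchange of $j$ and $j+1$, and $\mathrm{Sym}=\sum_\sigma T_\sigma$. A function fixed by all $T_\sigma$ is called *invariant*.

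Each factor $S(k_i-k_l)$ is a superposition of shifts that move $x_i$ right and $x_l$ left by the same amount $t\ge0$. We call this the *shift rule*.

The Plancherel theorem states that, for $\Psi\in L^2(\Omega)$ and invariant $G,G'\in L^2(\mathbb R^N)$,

$$(\mathrm{Sym}\,\Psi)|_\Omega=\Psi,\qquad G=\mathrm{Sym}(G|_\Omega),\qquad\langle G,G'\rangle_\Omega=\langle G,G'\rangle/N!. \tag{S1}$$

For the first identity, the shift rule and the rearrangement inequality give $\sum_i[\sigma(i)-i]x_i\ge0$ on the support of $T_\sigma\Psi$. For $\sigma\ne\mathrm{id}$ this sum is negative throughout $\Omega$. Hence $T_\sigma\Psi$ vanishes on $\Omega$.

For the second, it suffices to show that an invariant $G$ vanishing on $\Omega$ is zero. Invariance means that $(\partial_j-\partial_{j+1}+v)G$ is odd under $x_j\leftrightarrow x_{j+1}$. Let $x'$ be the exchanged point, and let $\alpha$ have entries $1,-1$ in positions $j,j+1$ and zeros elsewhere. Integration gives

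$$G(x)-G(x')=-v\int_0^{x_j-x_{j+1}}G(x-t\alpha)\,dt.$$

Suppose $G=0$ for $|x|^2\le a$, and consider the ball $|x|^2\le a+\epsilon^2$. A chord has length at most $2\epsilon$ outside the smaller ball, so the right side has norm $O(v\epsilon)\|G\|$ on the larger one. Every ordering is reached from $\Omega$ by boundedly many exchanges, so $\|G\|\le C_Nv\epsilon\|G\|$ on that ball. For small $\epsilon$, independent of $a$, it follows that $G$ vanishes there. Induction from $a=0$ gives $G=0$. The third identity follows from the first two.

For smooth invariant $G$, the oddness above gives $(\partial_{j+1}-\partial_j)G=vG$ at $x_j=x_{j+1}$. By Green's formula and (S1), the kinetic plus interaction energy of $G|_\Omega$ is

$$\int_\Omega|\nabla G|^2+v\sum_j\int_{\partial\Omega\cap\{x_j=x_{j+1}\}}|G|^2=\langle G,-\Delta G\rangle_\Omega=\|\nabla G\|^2/N!. \tag{S2}$$

Smoothing with $e^{t\Delta}$ extends the equality of the outer terms to all invariant $G\in H^1$.

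### Output of the Cascade

Here functions are represented by their Laplace transforms, with $z=ik$. Define

$$u_m=\frac{\kappa_m}2-i\lambda_m,\qquad b_m=\frac{z-\bar u_m}{z+u_m},\qquad B_m=\prod_{m'\le m}b_{m'},\qquad e_m=\frac{\sqrt{\kappa_m}B_{m-1}}{z+u_m}.$$

The $e_m$ are the orthonormal Takenaka-Malmquist functions. They satisfy $ze_m=\sqrt{\kappa_m}B_{m-1}-u_me_m$ and $B_m=B_{m-1}-\sqrt{\kappa_m}e_m$.

For rational functions, write $A\equiv A'$ if $\mathrm{Sym}\,A=\mathrm{Sym}\,A'$. This relation survives tensoring on either side and multiplication by functions of $Z=\sum_iz_i$. The function $(z_1-z_2-v)\,e_m\otimes e_m$ changes sign under $T_1$, so it is $\equiv0$. Dropping the index $m$ from $e$, $u$ and $\kappa$, this reads

$$e\otimes B_{m-1}\equiv B_{m-1}\otimes e-(v/\sqrt\kappa)\,e\otimes e.$$

Repeated use gives

$$e^{\otimes n}\otimes B_m\equiv B_{m-1}\otimes e^{\otimes n}-\frac{\kappa+nv}{\sqrt\kappa}\,e^{\otimes(n+1)}, \tag{S3}$$

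$$Z\,e^{\otimes n}\equiv n\sqrt\kappa\,B_{m-1}\otimes e^{\otimes(n-1)}-\left[nu+\tfrac v2n(n-1)\right]e^{\otimes n}. \tag{S4}$$

Rescale the levels of each node to vectors $|n)$ with $|0)=|0\rangle$ and $\hat L|n)=n\sqrt\kappa\,|n-1)$. Then $|1)=|1\rangle$ and $\hat L^\dagger|n)=(\kappa+nv)|n+1)/\sqrt\kappa$. Let $F$ be the linear map $|n_1,n_2,\dots)\mapsto e_1^{\otimes n_1}\otimes e_2^{\otimes n_2}\otimes\cdots$.

Apply (S4) at each node, and move the resulting factor $B$ to the far left using (S3). The terms produced are exactly those of Eq. (4):

$$Z\,F[\varphi]\equiv F[\hat Q\varphi]+1\otimes F[\hat R\varphi].$$

Thus $F[\varphi]\equiv1\otimes F[\hat R(Z-\hat Q)^{-1}\varphi]$. Iterating,

$$F[\varphi]\equiv\langle0|\hat R(z_N-\hat Q)^{-1}\cdots\hat R(z_1+\dots+z_N-\hat Q)^{-1}|\varphi\rangle.$$

The right side is the Laplace transform of Eq. (5). It converges on the imaginary axes, because $\hat Q$ is triangular and its eigenvalues in nonempty sectors have negative real part. For our initial state we conclude that

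$$\mathrm{Sym}\,\Psi=\Phi:=\mathrm{Sym}(f_1\otimes\dots\otimes f_N),\qquad\Psi=\Phi|_\Omega, \tag{S5}$$

where $f_j$ is the normalized packet that source $j$ would emit if it alone were loaded. Symmetrization formulas of this type occur in the theory of higher-spin vertex models [17].

The packet $\hat f_j$ is the product of the $b_m$ of all nodes downstream of source $j$ with

$$\hat\phi_j\propto\frac1{(z+\kappa/2-i\lambda_j)(z+v-i\lambda_j)}.$$

The dark-state condition removes the term linear in $z$ from the numerator. The spectral density $P_j=|\hat f_j|^2/2\pi$ is therefore symmetric about $\lambda_j$, with variance $\kappa v/2$. It is at most twice the Cauchy density of half-width $\kappa/2$ centered there. Also $\|x\phi_j\|=O(1/\kappa)$.

Let $\tau_t$ denote translation to the right by $t$. The packets obey

$$\langle f_i,\tau_tf_l\rangle=0\qquad(i<l,\ t\ge0). \tag{S6}$$

To see this, cancel the common unimodular factors. The overlap becomes $\langle\phi_i,h\rangle$, where $h$ is supported on $x\ge0$ and its transform contains the two factors $b_m$ of source $i$. Now $\phi_i$ is a combination of the two corresponding exponentials $e^{-u_mx}$. The overlap of $h$ with either one is the Laplace transform of $h$ at $\bar u_m$, where $b_m$ vanishes.

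### One-Body Observables and Rapidity Fluctuations

This section uses only (S6). Let $\Phi_n=\mathrm{Sym}(f_1\otimes\dots\otimes f_n)$, and call the normalized density $|\hat\Phi_n|^2$ its *rapidity law*. For an operator $A$ acting on $x_1$ we claim

$$\frac{\langle\Phi,A\Phi\rangle}{(N-1)!}=\sum_j\mathbb E\,\langle g_j,Ag_j\rangle,\qquad\hat g_j(k)=\hat f_j(k)\prod_{i<j}S(k-\xi_i), \tag{S7}$$

where $(\xi_1,\dots,\xi_{j-1})$ follows the rapidity law of $\Phi_{j-1}$.

Put $F=f_1\otimes\dots\otimes f_N$, and let $\eta_j=T_\sigma F$ for $\sigma=(j,1,\dots,j-1,j+1,\dots,N)$. Then $\Phi=\sum_j\mathrm{Sym}'\eta_j$, where $\mathrm{Sym}'$ acts on slots $2,\dots,N$ and commutes with $A$. The left side of (S7) equals

$$\sum_{j',j}\langle\eta_{j'},A\,\mathrm{Sym}'\eta_j\rangle=\sum_{j',\sigma}\langle\eta_{j'},AT_\sigma F\rangle.$$

Let $p$ be the largest index moved by $\sigma$. By the shift rule, slot $p$ of $T_\sigma F$ holds left translates of $f_{\sigma(p)}$, with $\sigma(p)<p$. If $p>j'$, slot $p$ of $\eta_{j'}$ holds $f_p$, and the term vanishes by (S6). This removes all terms with $j=\sigma(1)>j'$. Taking adjoints removes those with $j<j'$.

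For $j=j'$, only permutations that fix all slots beyond $j$ remain. They commute with $\prod_{l=2}^jS(k_1-k_l)$ and assemble $\Phi_{j-1}$ in slots $2,\dots,j$. The result is the $j$th term of (S7), with weight $\|\Phi_{j-1}\|^2/(j-1)!$. Taking $A=1$ shows inductively that this weight is one, which proves the claim.

Choosing $A=h(k)$ gives

$$\mathbb E\sum_{i\le n}h(\xi_i)=\sum_{i\le n}\int hP_i \tag{S8}$$

for the rapidity law of $\Phi_n$.

We also need fluctuations. Conjugating $x$ by a multiplier $e^{-i\Theta(k)}$ adds the *delay* $\Theta'(k)$. The delay of $S$ is $K$, so

$$T_jx_jT_j=x_{j+1}+K(k_j-k_{j+1}),\qquad T_jx_{j+1}T_j=x_j-K(k_j-k_{j+1}).$$

Hence $X=\sum_ix_i$ commutes with all $T_\sigma$, and in the normalized state $\Phi_n$,

$$n\langle x_1\rangle=\langle X\rangle+\mathbb E\sum_{i<l}K(\xi_i-\xi_l).$$

Here $\langle X\rangle=\sum_\sigma\langle F,XT_\sigma F\rangle$, with $F$ now the product of the first $n$ packets. For $\sigma\ne\mathrm{id}$, the first and the last moved slots each give a vanishing overlap by (S6). A single $x_i$ affects at most one of them. Therefore

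$$\langle X\rangle=\sum_j\langle f_j,xf_j\rangle. \tag{S9}$$

Evaluating $n\langle x_1\rangle$ by (S7) and (S8), and comparing, we obtain

$$\mathbb E\sum_{i<l}K(\xi_i-\xi_l)=\sum_{i<l}\iint K(k-k')P_i(k)P_l(k')\,dk\,dk'.$$

Now use $K(k)=\int e^{-v|t|}e^{ikt}dt$. Together with (S8), the last identity says

$$\int e^{-v|t|}\,\mathrm{Var}\Big(\sum_ie^{-i\xi_it}\Big)dt=\sum_i\Big[K(0)-\iint KP_iP_i\Big]\le\frac{2n}v.$$

The Cauchy-Schwarz inequality then gives, for every $k$,

$$\mathrm{Var}\sum_iK(k-\xi_i)\le4n/v^2. \tag{S10}$$

The reflection $x_i\mapsto-x_{N+1-i}$ preserves $\Omega$, the group of the $T_\sigma$, and property (S6). So (S7) also holds for $A$ acting on $x_N$, with $g_j$ replaced by

$$\hat g'_j(k)=\hat f_j(k)\prod_{i>j}S(\xi_i-k).$$

The $\xi_i$ now follow the rapidity law of $\mathrm{Sym}(f_{j+1}\otimes\dots\otimes f_N)$, for which (S8) and (S10) hold as well.

### Arrival Times of the Packets

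From here on, constants depend only on $v$ and $\mu$. A narrow node has delay $w(k-\lambda)$, where $w(k)=\kappa/(k^2+\kappa^2/4)$. A broad node has delay $K(k-\lambda)$.

Each $b_m$ is a causal unitary, so it cannot increase the weight of a function to the left of any point. To bound early arrivals we may therefore delete the narrow nodes of sources $i<j$ from $g_j$. To bound late arrivals we may insert the narrow nodes of sources $i\ge j$ into $g'_j$. The resulting functions are $\phi_j$ times multipliers with delays

$$D_j^-=\sum_mw(k-\lambda'_m)+\sum_{i<j}K(k-\lambda_i)+\sum_{i<j}K(k-\xi_i),$$

$$D_j^+=\sum_mw(k-\lambda'_m)+\sum_iw(k-\lambda_i)+\sum_{i<j}K(k-\lambda_i)-\sum_{i>j}K(k-\xi_i).$$

We estimate these in the norm $\|h\|_j^2=\mathbb E\int h^2P_j\,dk$. A sum of a function $h$ over the labels in an interval differs from $\ell\int h\rho$, or $\ell\int h\rho_d$, by at most a constant times the supremum plus the total variation of $h$.

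Consider first the sums of $K$. By (S10), a random sum differs from its mean by $O(\sqrt\ell)$. By (S8) and the variance of $P_i$, the mean differs from the corresponding sum over $\lambda_i$ by $O(\ell\kappa)$. Replacing $k$ by $\lambda_j$ costs $O(\ell\sqrt\kappa)$. Up to $O(\ell\sqrt\kappa)$, each sum over $i<j$ thus equals $\ell\Gamma(\lambda_j)$. By Eq. (2), the sum over $i>j$ equals $\ell[2\pi\rho(\lambda_j)-1-\Gamma(\lambda_j)]$ to the same accuracy.

Consider next the sums of $w$, with $\rho$ extended by zero outside $[-q,q]$. We have

$$\sum_iw(k-\lambda_i)=2\pi\ell\,\mathbb E\rho(k+\zeta)+O(1/\kappa),$$

where $\zeta$ is a Cauchy variable of half-width $\kappa/2$. Let $\Delta_j=q-|\lambda_j|$. Since $\rho$ is Lipschitz on $[-q,q]$,

$$|\rho(\lambda)-\rho(\lambda_j)|\le C\min(1,|\lambda-\lambda_j|/\Delta_j)$$

for all real $\lambda$. Jensen's inequality and the Cauchy bound on $P_j$ give

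$$\Big\|\sum_iw(k-\lambda_i)-2\pi\ell\rho(\lambda_j)\Big\|_j^2\le C\left[\kappa^{-2}+\ell^2\min(1,\kappa/\Delta_j)\right].$$

The same estimate holds for the delay nodes, with $\rho_d$ in place of $\rho$. The labels are spaced by at least a constant times $1/\ell$, so $\sum_j\min(1,\kappa/\Delta_j)=O(\ell\kappa\ln\ell)$.

By Eq. (6), the leading terms add up to $t_-=\theta\ell$ for $D_j^-$ and to $t_+=(\theta+1)\ell$ for $D_j^+$. With $\kappa=\ell^{-2/3}$ we find

$$\sum_j\left(\|x\phi_j\|+\|D_j^\pm-t_\pm\|_j\right)^2\le C\ell^{7/3}\ln\ell.$$

Each summand bounds the second moment of the corresponding packet about $t_\pm$. Set $d=\ell^{5/6}$. Chebyshev's inequality and (S7) yield

$$\nu:=\frac{\|1_{x_1<t_--d}\,\Phi\|^2}{(N-1)!}\le C\ell^{2/3}\ln\ell. \tag{S11}$$

The same bound holds for $x_N>t_++d$.

### Arrival Times of the Photons

The bound (S11) concerns the extension $\Phi$, and must be transferred to the physical wave function. The use of such extensions to control localization on a half-line is familiar from integrable field theory [18]. Put $t=t_--d$. For $1\le r\le N$ and $d_r=(4r/v)\ln(5N)$ we show that, in the state $\Psi$,

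$$\Pr(x_r<t-d_r)\le2(\nu+1)/r. \tag{S12}$$

Let $Y=1_{x_r<t-d_r}\Psi$, so that the probability is $\|Y\|^2$. Let $\tilde Y=\sum T_\sigma Y$, summed over permutations of the first $r$ slots, and let $\Omega'=\{x_2<\dots<x_N\}$.

By the shift rule, slot $r$ can only move left. Hence $x_r\le x_{r+1}\le\dots\le x_N$ on the support of $\tilde Y$, and restricting $\tilde Y$ to $x_2<\dots<x_r$ is the same as restricting it to $\Omega'$. Applying (S1) in the variables $x_2,\dots,x_r$ gives

$$\langle\tilde Y,\Phi\rangle_{\Omega'}=\frac{\langle\tilde Y,\Phi\rangle}{(r-1)!}=r\|Y\|^2,\qquad\|\tilde Y\|_{\Omega'}^2=\frac{\|\tilde Y\|^2}{(r-1)!}=r\|Y\|^2.$$

Applying (S1) in $x_2,\dots,x_N$ gives $\|\Phi\|^2_{\Omega'}=N$ and $\|1_{x_1<t}\Phi\|_{\Omega'}^2=\nu$.

Next we bound the part of $\tilde Y$ with $x_1\ge t$. The weight $e^{v(x_1-t+d_r)/2}$ is at most one on the support of $Y$, after any permutation of its first $r$ variables. Conjugation by this weight turns a factor $S(k_1-k_l)$ into an operator of norm at most $1+2v\int_0^\infty e^{-vs/2}ds=5$. It leaves the other factors unchanged. Therefore

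$$\|1_{x_1\ge t}\tilde Y\|\le r!\,5^re^{-vd_r/2}\|Y\|\le\|Y\|/\sqrt N.$$

Split $\langle\tilde Y,\Phi\rangle_{\Omega'}$ at $x_1=t$ and apply the Cauchy-Schwarz inequality to each part. This gives $r\|Y\|^2\le\sqrt{r\nu}\,\|Y\|+\|Y\|$, and (S12) follows.

The mean number of photons before $t-d_r$ is consequently at most $r+2N(\nu+1)/r$. The reflected argument treats late photons. Choose $r=\lceil\ell^{5/6}\rceil$, and fix the shutter margin to be $D=d+d_r$. The mean number of photons arriving while the shutter is not fully open is then

$$N_{\rm out}=O(\ell^{5/6}\ln\ell). \tag{S13}$$

### Energy of the Transmitted Pulse

By (S2), (S5) and (S8), the kinetic plus interaction energy before the shutter is exactly

$$\sum_j\left(\lambda_j^2+\frac{\kappa v}2\right)=\ell\int\lambda^2\rho+O(\ell^{1/3}).$$

Let the shutter have amplitude transmission $\chi(x)=\cos\beta(x)$, where $\beta$ is smooth with bounded derivatives. It acts on normally ordered correlations by $\hat\psi\to\chi\hat\psi$. The interaction energy does not increase, and the photon number drops by at most $N_{\rm out}$. The kinetic energy becomes

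$$\int\chi^2\langle\partial_x\hat\psi^\dagger\partial_x\hat\psi\rangle-\int\chi\chi''\langle\hat\psi^\dagger\hat\psi\rangle,$$

so it rises by at most $CN_{\rm out}$. Hence $\ell'f\le\ell f_0+O(\ell^{5/6}\ln\ell)$, which is the upper bound in Eq. (7). A train of transmitted pulses is an admissible trial state on an arbitrarily long ring. The variational principle gives the lower bound.

Let $\varepsilon$ denote the right side of Eq. (7). The mean density of the train is $\bar n+O(\varepsilon)$ by (S13). Let $G_2$ be its mean contact correlation, and let $\mathcal E(\bar n,v)$ be the ground-state energy density at fixed density, which is smooth and convex in $\bar n$ [3]. The variational principle at coupling $v+h$ gives

$$h\,(G_2-\partial_v\mathcal E)\ge-O(\varepsilon+h^2).$$

Taking $h=\pm\sqrt\varepsilon$ bounds the error of $G_2$ by $O(\sqrt\varepsilon)$. The kinetic energy follows by subtraction.

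Finally, loss at rate $\gamma$ multiplies the no-loss amplitude by $e^{-\gamma X/2}$. The fidelity is therefore at least $\langle e^{-\gamma X/2}\rangle^2\ge1-\gamma\langle X\rangle$. Every packet has mean time $O(\ell)$, so $\langle X\rangle=O(\ell^2)$ by (S9).

### Nonzero Temperature

We use the Yang-Yang solution [14]. It provides an occupation $\vartheta(\lambda)=O(e^{-\lambda^2/T})$ and a density of states $\rho_s$, both bounded with bounded derivatives. With $\rho_p=\vartheta\rho_s$ they obey $2\pi\rho_s=1+K*\rho_p$. The equilibrium free-energy density is

$$f_T=\int\left[(\lambda^2-\mu)\rho_p-T\rho_s\,h_2(\vartheta)\right]d\lambda,$$

where $h_2$ is the binary entropy.

Take $q^2=2T\ln\ell$, so that rapidities outside $[-q,q]$ contribute $O(1/\ell)$ to these expressions. Define $\Gamma_s$ and $\Gamma_p$ as in Eq. (6), using $\rho_s$ and $\rho_p$. Place the sources according to $\rho_s$, and replace $2\Gamma$ by $\Gamma_s+\Gamma_p$ in the definitions of $\theta$ and $\rho_d$. Load source $j$ with probability $\vartheta(\lambda_j)$, independently of the others. There are now $O(q\ell)$ nodes. The constants in the estimates above grow at most polynomially in $q$, and we write $\tilde O$ for bounds up to powers of $\ln\ell$.

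For each loading pattern, the packets of the loaded sources satisfy (S5) and (S6). In $D_j^\pm$, the sums over $\xi_i$ now run over loaded sources only, while the other sums still include all nodes. The random loading adds a variance $O(q\ell)$ to the former sums. The leading terms, at $\lambda_j$, are

$$D_j^-:\quad\ell\,(2\pi\rho_d+\Gamma_s+\Gamma_p)=\theta\ell,$$

$$D_j^+:\quad\ell\,(2\pi\rho_d+2\pi\rho_s+\Gamma_s-K*\rho_p+\Gamma_p)=(\theta+1)\ell.$$

The bound on the number of early or late photons is linear in $\nu$, so it can be averaged over patterns. With $N$ in $d_r$ taken to be the number of sources, we get $N_{\rm out}=\tilde O(\ell^{5/6})$. The transmitted energy is at most $\ell\int(\lambda^2-\mu)\rho_p+\tilde O(\ell^{5/6})$.

Emission is an isometry, so the entropy before the shutter is

$$\sum_jh_2(\vartheta(\lambda_j))=\ell\int\rho_s\,h_2(\vartheta)+\tilde O(1).$$

By subadditivity, the transmitted entropy falls short of this by at most the entropy of the rejected light. That light has at most $N_{\rm out}$ photons on average, kinetic energy $\tilde O(\ell)$, and $\langle X\rangle=\tilde O(\ell^2)$.

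Compare it with an ideal Bose gas at unit temperature with one-body Hamiltonian $A=3\ln\ell+k^2/\ell+|x|/\ell^2$. The Golden-Thompson inequality gives $\mathrm{tr}\,e^{-A}=O(\ell^{-1/2})$. The Gibbs variational principle then bounds the rejected entropy by $3N_{\rm out}\ln\ell+\tilde O(1)$.

The free energy of the transmitted pulse, divided by $\ell'$, is therefore at most $f_T+\tilde O(\ell^{-1/6})$. It is at least $f_T$, by the Gibbs variational principle applied to a train of pulses.
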